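\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\title[A short proof of blow-up suppression via Couette flow]
{A short proof of quantitative blow-up suppression for the
Patlak--Keller--Segel(--Navier--Stokes) system via Couette flow on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Wang and Yang proved that the Couette flow $(Ay,0)$ prevents chemotactic blow-up on $\R^2$, with or without coupling to the Navier--Stokes equations, once $A$ exceeds an explicit multiple of the ninth power of an anisotropic norm of the data. We prove both of their theorems by one contraction, in a norm that takes the supremum in time along each Fourier characteristic. A single bilinear estimate handles all the nonlinear terms, and no ghost multiplier, bootstrap or Moser iteration is used. The proof also gives smaller constants, replaces the exponent $9$ by any exponent greater than $2$, and removes two hypotheses on the data.
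\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the parabolic-elliptic Patlak--Keller--Segel (PKS) system in a Navier--Stokes (NS) fluid filling the plane:
\begin{equation}\label{eq:full}
\left\{\begin{array}{l}
\partial_t n+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad (\alpha-\Delta)c=n,\\
\partial_t v+v\cdot\nabla v+\nabla \Pi=\Delta v+(0,n),\qquad \nabla\cdot v=0.
\end{array}\right.
\end{equation}
The unknowns are the cell density $n$, the chemical concentration $c$, the velocity $v$ and the pressure $\Pi$. The constant $\alpha\ge0$ is the degradation rate of the chemical.

\subsection{Developments}
In the absence of a fluid, solutions of mass greater than $8\pi$ can blow up in finite time; see Blanchet--Dolbeault--Perthame \cite{BDP}. A strong flow can prevent this.

\textbf{Without coupling the fluid equations.}
Kiselev--Xu \cite{KX} suppressed blow-up by mixing flows, and Bedrossian--He \cite{BH} by shear flows. Deng--Shi--Wang \cite{DSW} treated the Couette flow in $\R^3$ through its Green's function, for spatially decaying data. Kong--Tawri \cite{KT} considered a stochastic Couette flow on $\mathbb T\times\R$.

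\textbf{With coupling the fluid equations.}
On $\mathbb T\times\R$, suppression by the Couette flow is due to Zeng--Zhang--Zi \cite{ZZZ}; see Chen--Cui--Wang--Zhang \cite{CCWZ} for large data in the fully parabolic case. On $\R^2$, Chen--Wang--Yang \cite{CWY} obtained explicit sufficient amplitudes for both the coupled and the uncoupled system. Related models are studied in \cite{CWYZ}. There is also a Green's function approach to the coupled system by Wang--Wang--Wu \cite{WWW}, which we know only through its description in \cite{CCWZ}.

The proof in \cite{CWY} is the only proof of those quantitative theorems known to us. It uses two ghost multipliers, estimates each nonlinear term in three frequency regions, treats $\alpha=0$ and $\alpha>0$ separately, and concludes by a bootstrap and a Moser iteration. We answer the following question affirmatively:
\begin{center}
\textit{Do these theorems follow from a single bilinear estimate?}
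\end{center}

We use the formulation of \cite{CWY}. Write $v=(Ay,0)+u$ and $\omega=\partial_yu_1-\partial_xu_2$, rescale time by $A$, and put
\[
\nu=A^{-1},\qquad \cL=\partial_t+y\partial_x-\nu\Delta,\qquad \nabla^\perp=(\partial_y,-\partial_x).
\]
Then \eqref{eq:full} becomes
\begin{equation}\label{eq:PKSNS}
\left\{\begin{array}{ll}
\cL n=-\nu\nabla\cdot\big(n(\nabla c+u)\big), &\quad \nabla c=\nabla(\alpha-\Delta)^{-1}n,\\
\cL\omega=-\nu\nabla\cdot(\omega u)-\nu\partial_xn, &\quad u=\nabla^\perp\Delta^{-1}\omega,
\end{array}\right.
\end{equation}
and the system without the fluid equations is
\begin{equation}\label{eq:PKS}
\cL n=-\nu\nabla\cdot(n\nabla c),\qquad \nabla c=\nabla(\alpha-\Delta)^{-1}n.
\end{equation}

\subsection{Stability mechanisms}
As Kelvin \cite{K} observed, $\cL$ acts as an ordinary differential operator along the lines $(k,\xi)=(k,\eta-kt)$ in frequency space. Such a line crosses the strip $|\xi|\le R$ in time $2R/|k|$, and outside the strip diffusion is strong. Hence the plain energy estimate, applied to each line separately, already contains both enhanced dissipation and inviscid damping.

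Two further observations shorten the nonlinear analysis. First, $\nabla c$ is obtained from $n$ by an operator of order $-1$, just as $u$ is obtained from $\omega$. It therefore enjoys the same inviscid damping, and the three nonlinear terms in \eqref{eq:PKSNS} have the same form. Second, the buoyancy term $\partial_xn$ is the divergence of $\partial_x\nabla\Delta^{-1}n$, which is exactly the quantity that inviscid damping controls.

The tools have earlier sources. Space-time estimates were derived from Kelvin's formula, for periodic $x$, by Wei--Zhang \cite[Section 3]{WZ} and Masmoudi--Zhao \cite{MZ}. Taking the time norm before the frequency norm goes back to Chemin--Lerner \cite{CL}. The splitting in Lemma~\ref{lem:mix} is the one used for velocity averaging \cite{GLPS}, and the contraction scheme is that of Fujita--Kato \cite{FK}. The horizontal weights are those of \cite{CWY}, which builds on Arbon--Bedrossian \cite{AB} and Li--Liu--Zhao \cite{LLZ}. Lemma~\ref{lem:conv} condenses the frequency decomposition of \cite{LLZ,CWY} into one pointwise inequality.

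\subsection{Main results}
Fix $0<\epsilon<1/2<m$, $\alpha\ge0$ and $a\ge0$. With $\jb{k}=\sqrt{1+k^2}$ and $D_x=-i\partial_x$, set
\[
w_s(k)=\jb{k}^s\jb{1/k}^\epsilon,\qquad \|f\|_{Y_{s,\epsilon}}=\|w_s(D_x)f\|_{L^2},\qquad
\Gamma=\exp\big(\tfrac83a^{3/2}\big).
\]
Writing $\tilde f=e^{a\nu^{1/3}|D_x|^{2/3}t}w_s(D_x)f$, define on the time interval $(0,\infty)$
\[
\|f\|_{X_s}^2=\|\tilde f\|_{L^\infty L^2}^2+\nu\|\nabla\tilde f\|_{L^2L^2}^2
+\nu^{\frac13}\||D_x|^{\frac13}\tilde f\|_{L^2L^2}^2+\|\partial_x\nabla\Delta^{-1}\tilde f\|_{L^2L^2}^2 .
\]
A \emph{solution} of \eqref{eq:PKSNS} on $[0,T)$ is a pair $(n,u)$ that is bounded in $(L^1\cap L^\infty)\times H^1$ on compact subintervals and satisfies the equations in the Duhamel form \eqref{eq:mild}. For \eqref{eq:PKS} one omits $u$. We call a global solution \emph{unique} if every solution on any $[0,T)$ with the same data is its restriction. In that case no local solution blows up.

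\begin{Thm}\label{thm:PKS}
Let $q>2$, $n_\ini\in L^1\cap L^\infty$ and $I:=\|n_\ini\|_{Y_{m,\epsilon}}<\infty$. There is $\Lambda=\Lambda(\epsilon,m,q)$ such that, if
\[
A>\Lambda(I^2+1)^{q/2},
\]
then \eqref{eq:PKS} has a unique global solution, and $\sup_{t\ge0}\|n(t)\|_{L^\infty}<\infty$. The same conclusion holds under either of the following explicit conditions.
\begin{itemize}
\item \textbf{Case of $\alpha>0$:} $(\epsilon,m)=(\frac14,\frac9{10})$ and $A>64000\,\alpha^{-3/4}I^3$.
\item \textbf{Case of $\alpha\ge0$:} $(\epsilon,m)=(\frac14,\frac9{10})$ or $(\frac5{12},\frac7{10})$, and $A>2\cdot10^5\,I^{12/5}$.
\end{itemize}
\end{Thm}

\begin{Rem}
The choice $q=9$ gives \cite[Theorem 1.1]{CWY}, without its restriction $\epsilon>1/3$ for $\alpha=0$. Since $I^3$ and $I^{12/5}$ are at most $(I^2+1)^{9/2}$, we also recover the constants stated there, namely $\max\{389256\alpha^{-1/2},239197\alpha^{-3/4}\}$ and $2058614$.
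\end{Rem}

\begin{Thm}\label{thm:NS}
Let $q>2$ and $m\le s\le m+\frac13$. Let $n_\ini\in L^1\cap L^\infty$, let $u_\ini\in H^1$ be divergence free with vorticity $\omega_\ini$, and suppose that
\[
I^2:=\|n_\ini\|_{Y_{s,\epsilon}}^2+\|\omega_\ini\|_{Y_{m,\epsilon}}^2<\infty.
\]
There is $\bar\Lambda=\bar\Lambda(\epsilon,m,q,a)$ such that, if $A>\bar\Lambda(I^2+1)^{q/2}$, then \eqref{eq:PKSNS} has a unique global solution. It satisfies $\sup_{t\ge0}\|n(t)\|_{L^\infty}<\infty$ and
\begin{equation}\label{eq:bound}
\big(\|n\|_{X_s}^2+\|\omega\|_{X_m}^2\big)^{1/2}\le7\,\Gamma I.
\end{equation}
If $u_\ini\in H^2$, then $u$ is bounded in $H^2$ on bounded time intervals. For $(\epsilon,m)=(\frac14,\frac9{10})$ or $(\frac5{12},\frac7{10})$, $a\le\frac1{100}$ and $q\ge\frac{12}5$, one can take $\bar\Lambda=10^6$.
\end{Thm}

\begin{Rem}
The choice $q=9$, $s=m+\frac13$ gives \cite[Theorem 1.4]{CWY} and the constants of \cite[Remark 1.5]{CWY}. Indeed,
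\[
\max\{1,|k|^{2/3}\}\le\jb{k}^{2/3}\le1+|k|^{2/3},
\]
so $I$ is at most the norm of the data used there, and $\|n\|_{X_s}$ controls both $\|n\|_{X_m}$ and $\||D_x|^{1/3}n\|_{X_m}$. The space-time norm of \cite{CWY} consists of the terms of $\|\cdot\|_{X_m}^2$ with positive coefficients depending on $a$ and on three auxiliary parameters $\Xi,\theta_1,\theta_2$. (The weight $w_m$ is printed there both inside that norm and in front of the functions. We apply it once, as the proofs there do.) The choice $s=m$ shows that global existence does not require the extra third of a derivative on $n_\ini$.
\end{Rem}

\subsection{Some notations and outlines}
We write $f_k(y)$ for the unitary Fourier transform in $x$, and $\hat f(k,\xi)$ for the unitary transform in both variables. Thus $(fg)_k=(2\pi)^{-1/2}\int f_{k-l}\,g_l\,dl$. We put $\lambda_k=\nu^{1/3}|k|^{2/3}$, so that $\lambda_k\le\lambda_{k-l}+\lambda_l$. The semigroup of $\cL f=0$ is $S(t)$, and
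\[
\cT F(t)=\nu\int_0^tS(t-t')\,\nabla\cdot F(t')\,dt'
\]
solves $\cL f=\nu\nabla\cdot F$ with zero data. The Duhamel form of \eqref{eq:PKSNS} is
\begin{equation}\label{eq:mild}
n=Sn_\ini-\cT\big(n(\nabla c+u)\big),\qquad
\omega=S\omega_\ini-\cT(\omega u)-\cT(n,0).
\end{equation}

Section~\ref{sec:2} contains the linear estimates and deduces both theorems from two propositions. These are proved in Sections~\ref{sec:3} and~\ref{sec:4}. The explicit constants are checked by hand in Appendix~\ref{app}.

\section{Preliminaries and proofs of the main theorems}\label{sec:2}

\subsection{Construction of the norm}
For $k\ne0$ and $\eta\in\R$, let
\[
\zeta(t)=(k,\eta-kt),\qquad f^\sharp(t,k,\eta)=e^{a\lambda_kt}\hat f(t,\zeta(t)).
\]
We measure the energy of each line first and integrate over the lines afterwards:
\begin{gather*}
[f](k,\eta)^2=\max\Big\{\sup_{t\ge0}|f^\sharp|^2,\ \frac\nu2\int_0^\infty|\zeta|^2|f^\sharp|^2\,dt\Big\},\\
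N_f(k)=\big\|[f](k,\cdot)\big\|_{L^2_\eta},\qquad \|f\|_{E_s}=\|w_sN_f\|_{L^2_k}.
\end{gather*}
Let $E_s$ be the Banach space of those $f$ for which $f^\sharp$ is continuous in $t$ for almost every $(k,\eta)$ and $\|f\|_{E_s}<\infty$. Note that $e^{a\lambda_kt}\|f_k(t)\|_{L^2_y}\le N_f(k)$ for all $t$.

\begin{Lem}\label{lem:mix}
For $0<\theta\le1$,
\begin{align}
\int_0^\infty\!\!\int_\R|\xi|^{\theta-1}e^{2a\lambda_kt}|\hat f(t,k,\xi)|^2\,d\xi\,dt
&\le\frac4\theta\,\frac{(A|k|)^{\theta/3}}{|k|}\,N_f(k)^2,\label{eq:ED}\\
\int_0^\infty\!\!\int_\R\frac{k^2}{k^2+\xi^2}\,e^{2a\lambda_kt}|\hat f(t,k,\xi)|^2\,d\xi\,dt
&\le\pi N_f(k)^2.\label{eq:ID}
\end{align}
Consequently $\|f\|_{X_s}^2\le(7+\pi)\|f\|_{E_s}^2$.
\end{Lem}

\begin{proof}
Substitute $\xi=\eta-kt$ and integrate first in $t$, with $\eta$ fixed. Let $R=(A|k|)^{1/3}$. In \eqref{eq:ED}, the times with $|\xi|\le R$ contribute at most
\[
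[f]^2\int_{-R}^R|\xi|^{\theta-1}\frac{d\xi}{|k|}=\frac{2R^\theta}{\theta|k|}[f]^2.
\]
At all other times $|\xi|^{\theta-1}\le R^{\theta-3}|\zeta|^2$, so these contribute at most $2AR^{\theta-3}[f]^2=2R^\theta|k|^{-1}[f]^2$. Integration in $\eta$ gives \eqref{eq:ED}. In the same way, \eqref{eq:ID} follows from $\int_\R k^2|\zeta(t)|^{-2}dt=\pi$. By the definition of $[f]$, \eqref{eq:ED} with $\theta=1$, and \eqref{eq:ID}, the four terms of $\|f\|_{X_s}^2$ are at most $1$, $2$, $4$ and $\pi$ times $\|f\|_{E_s}^2$.
\end{proof}

\subsection{Elliptic estimate of $\nabla c$ and $u$}
From now on $\cB$ denotes either $\nabla(\alpha-\Delta)^{-1}$ or $\nabla^\perp\Delta^{-1}$. Its symbol is bounded by $(\mu+k^2+\xi^2)^{-1/2}$, where $\mu=\alpha$ in the first case and $\mu=0$ in the second.

\begin{Lem}\label{lem:ell}
Let $g\in E_m$, $b=\cB g$ and $0<\theta\le1$. Then $b\in L^\infty L^\infty$ and
\[
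\|e^{a\lambda_lt}b_l\|_{L^2_tL^\infty_y}\le\frac{\sqrt2}{\theta}\,
\frac{(A|l|)^{\theta/6}}{|l|^{1/2}(\mu+l^2)^{\theta/4}}\,N_g(l).
\]
\end{Lem}

\begin{proof}
Put $\kappa=(\mu+l^2)^{1/2}$. Since
\[
\int_\R\frac{|\xi|^{1-\theta}}{\kappa^2+\xi^2}\,d\xi=\frac{\pi\kappa^{-\theta}}{\sin(\pi\theta/2)}\le\frac{\pi}{\theta\kappa^\theta},
\]
the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|b_l\|_{L^\infty_y}^2\le\frac1{2\pi}\|\hat b(l,\cdot)\|_{L^1_\xi}^2
\le\frac1{2\theta\kappa^\theta}\int_\R|\xi|^{\theta-1}|\hat g(l,\xi)|^2\,d\xi.
\end{equation}
Now apply \eqref{eq:ED}. Moreover, \eqref{eq:CS} with $\theta=1$ shows that $\|\hat b(t)\|_{L^1}\le\sqrt\pi\int|l|^{-1/2}N_g(l)\,dl$. This is finite because $|l|^{-1/2}/w_m(l)$ is square integrable.
\end{proof}

\subsection{Space-time estimate}

\begin{Lem}\label{lem:lin}
If $f=Sf_\ini+\cT F$, then
\[
N_f(k)\le\Gamma\big(\|(f_\ini)_k\|_{L^2_y}+\nu^{1/2}\|e^{a\lambda_kt}F_k\|_{L^2_tL^2_y}\big).
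\]
In particular,
\begin{equation}\label{eq:linear}
\|Sf_\ini\|_{E_s}\le\Gamma\|f_\ini\|_{Y_{s,\epsilon}},\qquad
\|\cT(n,0)\|_{E_m}\le\Gamma\sqrt{\pi/A}\,\|n\|_{E_m}.
\end{equation}
\end{Lem}

\begin{proof}
On each line the equation reads $\partial_tf^\sharp+(\nu|\zeta|^2-a\lambda_k)f^\sharp=i\nu\zeta\cdot F^\sharp$. Using $2|\zeta||f^\sharp||F^\sharp|\le|\zeta|^2|f^\sharp|^2+|F^\sharp|^2$, we get
\[
\partial_t|f^\sharp|^2+\frac\nu2|\zeta|^2|f^\sharp|^2\le\rho\,|f^\sharp|^2+\nu|F^\sharp|^2,
\qquad \rho(t)=\Big(2a\lambda_k-\frac\nu2(\eta-kt)^2\Big)_+ .
\]
The graph of $\rho$ is a parabolic arch of height $2a\lambda_k$ and width $4\sqrt a/\lambda_k$, so $\int_\R\rho\,dt=\frac{16}3a^{3/2}$. Gronwall's inequality yields
\[
[f]^2\le\Gamma^2\Big(|\hat f_\ini(k,\eta)|^2+\nu\int_0^\infty|F^\sharp|^2\,dt\Big),
\]
and we integrate in $\eta$. For the second bound in \eqref{eq:linear}, replace $(n,0)$ by $\partial_x\nabla\Delta^{-1}n$, which has the same divergence, and use \eqref{eq:ID}.
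\end{proof}

\subsection{Contraction argument}
For $m\le s\le m+\frac13$ and $\frac13\le\sigma<\frac12+\epsilon$, set
\begin{equation}\label{eq:K}
\beta=\max\{\epsilon,\sigma-\epsilon\}<\frac12,\qquad
K_s(\sigma)=\frac{3\cdot2^{s+\epsilon}}{\sqrt\pi}\Big(\frac2{1-2\beta}+\frac2{2m-1}\Big)^{1/2}.
\end{equation}

\begin{Prop}\label{prop:bil}
Let $m\le s\le m+\frac13$, $0<\theta\le1$ and $\theta<3\epsilon$. Then
\begin{equation}\label{eq:bil}
\|\cT(f\,\cB g)\|_{E_s}\le\Gamma\delta\,\|f\|_{E_s}\|g\|_{E_m},\qquad
\delta=\theta^{-1}K_s\big(\tfrac12+\tfrac\theta3\big)A^{-\frac{3-\theta}6}.
\end{equation}
If $\cB=\nabla(\alpha-\Delta)^{-1}$ with $\alpha>0$, the estimate also holds with
\begin{equation}\label{eq:delta2}
\delta=K_s\big(\tfrac13\big)\alpha^{-1/4}A^{-1/3}.
\end{equation}
\end{Prop}

The second proposition is qualitative and holds for every $A>0$.

\begin{Prop}\label{prop:reg}
Let $n_\ini\in L^1\cap L^\infty$, let $u_\ini\in H^1$ be divergence free, and let $n,\omega\in E_m$ satisfy \eqref{eq:mild}. Then $(n,u)$ is the unique global solution of \eqref{eq:PKSNS}, and $n\in L^\infty L^\infty$. If $u_\ini\in H^2$, then $u$ is bounded in $H^2$ on bounded time intervals. The same holds for \eqref{eq:PKS}, with $u$ and $\omega$ omitted.
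\end{Prop}

We use the contraction principle in the following form. On a Banach space, let $\mathcal P$ be linear with norm at most $C_1$, let $\mathcal Q$ be bilinear with norm at most $C_2$, and let $\|z_0\|\le r$. If
\begin{equation}\label{eq:contr}
2C_1+4C_2r<1,
\end{equation}
then $z\mapsto z_0+\mathcal Pz+\mathcal Q(z,z)$ maps the ball $\|z\|\le2r$ into itself with Lipschitz constant at most $C_1+4C_2r<1$. It therefore has a fixed point there.

Given $q>2$, fix $\theta$ as in Proposition~\ref{prop:bil}, so small that $\gamma:=\frac{3-\theta}6\ge\frac1q$. For the $\delta$ in \eqref{eq:bil},
\begin{equation}\label{eq:small}
A>\Lambda(I^2+1)^{q/2}\quad\Longrightarrow\quad
\delta I\le\theta^{-1}K_{m+1/3}\big(\tfrac12+\tfrac\theta3\big)\Lambda^{-\gamma}.
\end{equation}

\subsubsection{Without coupling the fluid equations}

\begin{proof}[Proof of Theorem \ref{thm:PKS}]
Take $a=0$, so that $\Gamma=1$. By \eqref{eq:linear} and Proposition~\ref{prop:bil}, the equation $n=Sn_\ini-\cT(n\nabla c)$ has a solution in $E_m$ as soon as
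\begin{equation}\label{eq:cond1}
4\delta I<1.
\end{equation}
By \eqref{eq:small} this holds when $\Lambda$ is large. By Appendix~\ref{app} it also holds under either explicit condition. Proposition~\ref{prop:reg} finishes the proof.
\end{proof}

\subsubsection{With coupling the fluid equations}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
For $z=(n,\omega)\in E_s\times E_m$ let $\|z\|^2=\|n\|_{E_s}^2+\|\omega\|_{E_m}^2$. System \eqref{eq:mild} is $z=z_0+\mathcal Pz+\mathcal Q(z,z)$ with
\begin{gather*}
z_0=(Sn_\ini,S\omega_\ini),\qquad \mathcal Pz=-\big(0,\cT(n,0)\big),\\
\mathcal Q(z,z')=-\big(\cT(n(\nabla c'+u')),\ \cT(\omega u')\big),
\end{gather*}
where $\nabla c'$ and $u'$ are generated by $z'$. Both $\|\cdot\|_{E_s}$ and $K_s$ increase with $s$. Hence, by \eqref{eq:linear} and \eqref{eq:bil}, we may take $r=\Gamma I$, $C_1=\Gamma\sqrt{\pi/A}$ and $C_2=\sqrt2\,\Gamma\delta$. Condition \eqref{eq:contr} becomes
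\begin{equation}\label{eq:cond2}
2\Gamma\sqrt{\pi/A}+4\sqrt2\,\Gamma^2\delta I<1.
\end{equation}
By \eqref{eq:small} this holds when $\bar\Lambda$ is large, and Appendix~\ref{app} covers the explicit value. The fixed point satisfies $\|z\|\le2\Gamma I$. Since $2\sqrt{7+\pi}<7$, Lemma~\ref{lem:mix} gives \eqref{eq:bound}. Proposition~\ref{prop:reg} gives the remaining assertions.
\end{proof}

\section{Proof of Proposition \ref{prop:bil}}\label{sec:3}

\subsection{Estimate of the convolution}

\begin{Lem}\label{lem:conv}
For $s,\sigma$ as in \eqref{eq:K} and nonnegative functions $F,G$ on $\R$,
\[
\big\|w_s\,\big(F*(|\cdot|^{-\sigma}G)\big)\big\|_{L^2}\le\sqrt\pi\,K_s(\sigma)\,\|w_sF\|_{L^2}\|w_mG\|_{L^2}.
\]
\end{Lem}

\begin{proof}
Let $k=j+l$, $r=\min\{|j|,|k|,|l|\}$, $P=\jb{1/k}$ and $Q=\jb{1/l}$. Since $|l|^{-1}=Q/\jb l$,
\begin{equation}\label{eq:kernel}
\frac{w_s(k)\,|l|^{-\sigma}}{w_s(j)\,w_m(l)}
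=\frac{\jb k^s}{\jb j^s\jb l^{m+\sigma}}\cdot\frac{P^\epsilon Q^{\sigma-\epsilon}}{\jb{1/j}^\epsilon}.
\end{equation}
The first factor is at most $2^s\jb r^{-m}$, because $m\le s\le m+\sigma$ and $\jb k\le2\max\{\jb j,\jb l\}$. The second is at most $2^\epsilon\jb{1/r}^\beta$. Indeed, $|j|\le2\max\{|k|,|l|\}$ gives $\min\{P,Q\}\le2\jb{1/j}$, while the definition of $\beta$ gives
\[
P^\epsilon Q^{\sigma-\epsilon}\le P^\epsilon Q^\beta\le\min\{P,Q\}^\epsilon\max\{P,Q\}^\beta .
\]
Thus \eqref{eq:kernel} is at most $2^{s+\epsilon}\big(\phi(j)+\phi(k)+\phi(l)\big)$, where $\phi(r)=\jb r^{-m}\jb{1/r}^\beta$.

With $U=w_sF$ and $V=w_mG$, the norm to be estimated is therefore at most
\[
2^{s+\epsilon}\big\|(\phi U)*V+\phi\,(U*V)+U*(\phi V)\big\|_{L^2}
\le3\cdot2^{s+\epsilon}\|\phi\|_{L^2}\|U\|_{L^2}\|V\|_{L^2},
\]
by the inequalities of Young and Cauchy--Schwarz. Finally, $\phi(r)=\jb r^{\beta-m}|r|^{-\beta}\le\min\{|r|^{-\beta},|r|^{-m}\}$, so $\|\phi\|_{L^2}^2\le\frac2{1-2\beta}+\frac2{2m-1}$.
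\end{proof}

\subsection{Closing the estimate}

\begin{proof}[Proof of Proposition \ref{prop:bil}]
Let $b=\cB g$. By Lemma~\ref{lem:lin}, the inequality $\lambda_k\le\lambda_{k-l}+\lambda_l$ and Minkowski's inequality,
\[
N_{\cT(fb)}(k)\le\frac{\Gamma}{\sqrt{2\pi A}}\int_\R N_f(k-l)\,\|e^{a\lambda_lt}b_l\|_{L^2_tL^\infty_y}\,dl.
\]
Lemma~\ref{lem:ell} and $\mu+l^2\ge l^2$ bound the last norm by $\sqrt2\,\theta^{-1}A^{\theta/6}|l|^{-\frac12-\frac\theta3}N_g(l)$. Lemma~\ref{lem:conv} with $\sigma=\frac12+\frac\theta3$ now gives \eqref{eq:bil}. If $\mu=\alpha>0$, use Lemma~\ref{lem:ell} with $\theta=1$ and $\mu+l^2\ge\alpha$ instead. The bound becomes $\sqrt2\,\alpha^{-1/4}A^{1/6}|l|^{-1/3}N_g(l)$, and Lemma~\ref{lem:conv} with $\sigma=\frac13$ gives \eqref{eq:delta2}.
\end{proof}

\section{Proof of Proposition \ref{prop:reg}}\label{sec:4}

In this section constants may depend on $A$ and on the solutions. For \eqref{eq:PKS}, delete $u$ and $\omega$ throughout.

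\subsection{Estimate of the semigroup}
The operator $S(t)$ is the Fourier multiplier $\exp(-\nu\int_0^t|\zeta|^2dt')$ followed by the area-preserving substitution $x\mapsto x-ty$. We have
\[
\int_0^t|\zeta|^2\,dt'=\frac t4(k^2+\eta^2)+\frac{3t}4k^2+\frac t3\Big(kt-\frac32\eta\Big)^2.
\]
So the multiplier is $e^{\nu t\Delta/4}$ composed with convolution by a Gaussian probability density, and $\|S(t)h\|_{L^r}\le\|e^{\nu t\Delta/4}h\|_{L^r}$. For $1\le p\le r\le\infty$, the usual heat kernel bounds give
\begin{equation}\label{eq:heat}
\|S(t)h\|_{L^r}\le Ct^{\frac1r-\frac1p}\|h\|_{L^p},\qquad
\|S(t)\nabla\cdot F\|_{L^r}\le Ct^{\frac1r-\frac1p-\frac12}\|F\|_{L^p}.
\end{equation}
Let $\cK=\nabla^\perp\Delta^{-1}$. Since $|\zeta(0)|\le(1+t)|\zeta(t)|$, Plancherel's theorem gives $\|\cK S(t)h\|_{H^1}\le(1+t)\|\cK e^{\nu t\Delta/4}h\|_{H^1}$. Hence, for $t\le T<\infty$ and $1\le p\le2$,
\begin{equation}\label{eq:vel}
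\|\cK S(t)\omega_\ini\|_{H^1}\le C_T\|u_\ini\|_{H^1},\qquad
\|\cK S(t)\nabla\cdot F\|_{H^1}\le C_T\,t^{-\frac1p}\|F\|_{L^p}.
\end{equation}

\subsection{Boundedness and uniqueness}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
By Lemma~\ref{lem:ell}, $\nabla c$ and $u$ belong to $L^\infty L^\infty$. Put $b=\nabla c+u$.

\textbf{Step I: Estimate of $n$.}
By \eqref{eq:heat}, the linear map $h\mapsto\cT(hb)$ has norm at most $C\sqrt\tau\,\|b\|_{L^\infty L^\infty}$ on $L^\infty(0,\tau;L^p)$ for $p=1,2,\infty$. Fix $\tau>0$ so that this is at most $\frac12$. As $n\in L^\infty L^2$ solves $n+\cT(nb)=Sn_\ini$, it is given on $[0,\tau]$ by the Neumann series, which also converges in $L^1\cap L^\infty$. Restarting at $\tau,2\tau,\dots$, we see that $n$ is bounded in $L^1\cap L^\infty$ on bounded intervals. For $t\ge\tau$, Duhamel's formula from time $t-\tau$ gives
\[
\|n(t)\|_{L^\infty}\le C\tau^{-1/2}\|n\|_{L^\infty L^2}+\tfrac12\sup_{t'\le t}\|n(t')\|_{L^\infty}.
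\]
Taking the supremum over $\tau\le t\le T$ and absorbing the last term gives a bound independent of $T$.

\textbf{Step II: Estimate of $u$.}
The flux $\omega u+(n,0)$ lies in $L^\infty L^2$. So \eqref{eq:vel} with $p=2$ bounds $u$ in $H^1$ on bounded intervals, and $(n,u)$ is a global solution.

Now let $u_\ini\in H^2$. We have $\cL\omega=-\nu(u\cdot\nabla\omega+\partial_xn)\in L^2L^2$, and the derivatives $\partial_x$ and $\partial_y+t\partial_x$ commute with $\cL$. Thus $f=\partial_x\omega$ and $f=(\partial_y+t\partial_x)\omega$ solve equations $\cL f=\nu\nabla\cdot F$ with data in $L^2$ and $F\in L^2(0,T;L^2)$. Lemma~\ref{lem:lin}, with $a=0$ and $F$ cut off at time $T$, gives $\nabla\omega\in L^\infty(0,T;L^2)$. Hence $u\in L^\infty(0,T;H^2)$.

\textbf{Step III: Uniqueness.}
Let $(n',u')$ be another solution with the same data. Work on a compact subinterval $[0,T]$ of its interval of existence, and put
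\[
d(t)=\|n-n'\|_{L^{4/3}}+\|u-u'\|_{H^1}.
\]
The kernel of $\nabla(\alpha-\Delta)^{-1}$ is bounded by $C(x^2+y^2)^{-1/2}$, so this operator maps $L^{4/3}$ to $L^4$ by the Hardy--Littlewood--Sobolev inequality. Together with $H^1\subset L^4$ and H\"older's inequality, this gives
\[
\|nb-n'b'\|_{L^1}+\|\omega u-\omega'u'+(n-n',0)\|_{L^{4/3}}\le C\,d(t).
\]
By \eqref{eq:heat} with $(p,r)=(1,\frac43)$ and \eqref{eq:vel} with $p=\frac43$,
\[
d(t)\le C_T\int_0^t(t-t')^{-3/4}d(t')\,dt'.
\]
Since $d$ is bounded, it vanishes on successive intervals of a fixed small length, and hence on $[0,T]$.
\end{proof}

\appendix
\section{Verification of constants}\label{app}

\textbf{Case of $\alpha>0$ in Theorem \ref{thm:PKS}.}
For $(\epsilon,m)=(\frac14,\frac9{10})$ and $\sigma=\frac13$ we have $\beta=\frac14$. Since $2^{23/10}<5$,
\[
K_m\big(\tfrac13\big)^2=\frac9\pi\cdot2^{23/10}\cdot\frac{13}2<100.
\]
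By \eqref{eq:delta2}, $4\delta I\le40\,\alpha^{-1/4}A^{-1/3}I$. So \eqref{eq:cond1} holds for $A>64000\,\alpha^{-3/4}I^3$.

\textbf{Case of $\alpha\ge0$ in Theorem \ref{thm:PKS}.}
Take $\theta=\frac12$, so that $\sigma=\frac23$. For both pairs $(\epsilon,m)$ and all $s\le m+\frac13$, we have $\theta<3\epsilon$, $\beta=\frac5{12}$, $m\ge\frac7{10}$ and $s+\epsilon<\frac32$. Hence
\begin{equation}\label{eq:40}
K_s\big(\tfrac23\big)^2\le\frac9\pi\cdot8\cdot(12+5)<400,\qquad\delta\le40A^{-5/12}.
\end{equation}
So \eqref{eq:cond1} holds for $A>(160\,I)^{12/5}$. Finally, $160^{12/5}<2\cdot10^5$ because $2^{43}<10^{13}$.

\textbf{Theorem \ref{thm:NS}.}
If $a\le\frac1{100}$, then $\Gamma^2<1.01$. If $A>10^6(I^2+1)^{6/5}$, then $A>10^6$ and $A^{5/12}>316\,I$. By \eqref{eq:40}, the left side of \eqref{eq:cond2} is at most
\[
0.004+4\sqrt2\cdot1.01\cdot\frac{40}{316}<0.73.
\]

\begin{thebibliography}{99}

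\bibitem{AB} R. Arbon and J. Bedrossian, \emph{Quantitative hydrodynamic stability for Couette flow on unbounded domains with Navier boundary conditions}, arXiv:2404.02412.

\bibitem{BH} J. Bedrossian and S. He, \emph{Suppression of blow-up in Patlak--Keller--Segel via shear flows}, SIAM J. Math. Anal. 49 (2017), 4722--4766.

\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame, \emph{Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions}, Electron. J. Differential Equations (2006), No. 44.

\bibitem{CL} J.-Y. Chemin and N. Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes}, J. Differential Equations 121 (1995), 314--328.

\bibitem{CCWZ} X. Chen, S. Cui, W. Wang and Y. Zhang, \emph{Blow-up suppression for the 2D parabolic-parabolic Patlak--Keller--Segel--Navier--Stokes system}, arXiv:2610.41507.

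\bibitem{CWY} Y. Chen, W. Wang and G. Yang, \emph{Quantitative blow-up suppression for the Patlak--Keller--Segel(--Navier--Stokes) system via Couette flow on $\R^2$}, arXiv:2511.12915.

\bibitem{CWYZ} Y. Chen, W. Wang, G. Yang and Y. Zhang, \emph{Global bounded solutions for a class of generalized Hillen--Painter models near Couette flow in $\R^2$}, arXiv:2606.18592.

\bibitem{DSW} S. Deng, B. Shi and W. Wang, \emph{Suppression of blow-up in 3-D Keller--Segel model via Couette flow in whole space}, arXiv:2311.18590.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal. 16 (1964), 269--315.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{K} Lord Kelvin (W. Thomson), \emph{Stability of fluid motion: rectilineal motion of viscous fluid between two parallel planes}, Philos. Mag. 24 (1887), 188--196.

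\bibitem{KX} A. Kiselev and X. Xu, \emph{Suppression of chemotactic explosion by mixing}, Arch. Ration. Mech. Anal. 222 (2016), 1077--1112.

\bibitem{KT} F. Kong and K. Tawri, \emph{Suppression of blow-up in two-dimensional Keller--Segel systems by stochastic Couette flows}, arXiv:2609.25551.

\bibitem{LLZ} H. Li, N. Liu and W. Zhao, \emph{Stability threshold of the two-dimensional Couette flow in the whole plane}, arXiv:2501.10818.

\bibitem{MZ} N. Masmoudi and W. Zhao, \emph{Enhanced dissipation for the 2D Couette flow in critical space}, arXiv:1908.11035.

\bibitem{WWW} Wang, Wang and Wu, \emph{Suppression of blow-up in Patlak--Keller--Segel--Navier--Stokes system via the Couette flow in whole space} (2026), as cited in \cite{CCWZ}.

\bibitem{WZ} D. Wei and Z. Zhang, \emph{Transition threshold for the 3D Couette flow in Sobolev space}, arXiv:1803.01359.

\bibitem{ZZZ} L. Zeng, Z. Zhang and R. Zi, \emph{Suppression of blow-up in Patlak--Keller--Segel--Navier--Stokes system via the Couette flow}, J. Funct. Anal. 280 (2021), 108967.

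\end{thebibliography}

\end{document}
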